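\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\numberwithin{equation}{section}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Hess}{Hess}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Sph}{\mathbb S}

\title[Sectional curvature under the Ricci flow]{Sectional curvature under the Ricci flow: a sharp bound on homogeneous spheres, and loss of positivity in every dimension at least four}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $K(t)$ be the minimum sectional curvature along the Ricci flow of an arbitrary homogeneous metric on a compact rank one symmetric space. We prove that $K'>4K^2$ whenever $K\le0$, that the constant $4$ is optimal, and that $K$ becomes positive before the singular time. This strengthens the theorem of DeVito, Gonz\'alez-\'Alvaro and Zarei that these flows preserve positive curvature. We also show that homogeneity cannot be dropped: every closed positively curved manifold of dimension at least four carries positively curved metrics that acquire negative curvature under the flow. On spheres and complex projective spaces there are such metrics of cohomogeneity one.
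\end{abstract}
\maketitle

\section{Introduction}

\subsection*{Previous results}
The Ricci flow $\partial_tg=-2\Ric$ on a closed manifold preserves $\sec>0$ in dimensions at most three \cite{Ha}. Counterexamples are known in dimensions $6,12,24$ (B\"ohm--Wilking \cite{BW}, Cheung--Wallach \cite{CW}), in dimensions $7,13$ (Gonz\'alez-\'Alvaro--Zarei \cite{GZ}), and on $\Sph^4$ and $\C P^2$ (Bettiol--Krishnan \cite{BK}). To our knowledge all other dimensions were open; see the introduction of \cite{DGZ}.

In the positive direction, DeVito, Gonz\'alez-\'Alvaro and Zarei \cite{DGZ} proved that $\sec>0$ is preserved for homogeneous metrics on simply connected compact rank one symmetric spaces. Their proof uses the description of the positively curved metrics by Verdiani and Ziller \cite{VZ}, together with computer algebra. The asymptotics of homogeneous flows on spheres are described in \cite{IJ,Sb}. A related result for Ricci curvature on other homogeneous spaces is in \cite{CMMV}.

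\subsection*{New results}
Our first theorem makes no assumption on the initial curvature. Write $K'_-(t)=\liminf_{\epsilon\downarrow0}(K(t)-K(t-\epsilon))/\epsilon$.

\begin{main}\label{A}
Let $g(t)$, $t\in[0,T)$, be the maximal Ricci flow of any homogeneous metric on a simply connected compact rank one symmetric space. Let $K(t)=\min\sec_{g(t)}$.
\begin{enumerate}
\item If $t>0$ and $K(t)\le0$, then $K'_-(t)>4K(t)^2$.
\item If $\sec_{g(0)}\ge-\mu$ with $\mu\ge0$, then
\[
\sec_{g(t)}>-\frac{\mu}{1+4\mu t}\qquad\text{for all }t\in(0,T).
\]
In particular $\sec_{g(t)}>-1/(4t)$, whatever the dimension and the initial metric.
\item There is $t_0\in[0,T)$ such that $K$ is negative and strictly increasing on $[0,t_0)$, and positive on $(t_0,T)$.
\item On each $\Sph^{4n+3}$, $n\ge1$, the constant $4$ in \textup{(1)} is optimal, and the condition $\sec\ge\kappa$ is preserved by all homogeneous flows if and only if $\kappa\le0$.
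\end{enumerate}
\end{main}

The case $\mu=0$ of (2) contains the main theorem of \cite{DGZ}. Our proof does not use that theorem, and it needs no computer algebra. Its main step is to locate a plane of least curvature whenever $K\le0$.

The second theorem settles the question of preservation in all remaining dimensions.

\begin{main}\label{B}
Let $(M,g)$ be a closed manifold of dimension $m\ge4$ with $\sec>0$. Let $U\subset M$ be open and nonempty, and let $t_1>0$. There are smooth metrics with $\sec>0$, equal to $g$ outside $U$ and arbitrarily $C^1$-close to $g$, whose Ricci flows have a negatively curved plane at some time in $(0,t_1)$.

On $\Sph^m$, $m\ge4$, and on $\C P^k$, $k\ge2$, there are cohomogeneity one metrics with $\sec>0$ whose Ricci flows acquire negatively curved planes.
\end{main}

Thus, on a closed manifold that admits $\sec>0$, the flow preserves this condition if and only if the dimension is at most three. One cannot replace $C^1$ by $C^2$, since metrics $C^2$-close to a round one have positive curvature operator, and that condition is preserved.

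\subsection*{The homogeneous metrics}
By \cite{Zi}, the metrics in Theorem~\ref{A} are, up to isometry, the following. Each family is preserved by the flow; see \cite[\S4]{DGZ}.
\begin{enumerate}
\item[(I)] The symmetric metrics. They shrink homothetically and have $K>0$, so we ignore them.
\item[(II)] The metrics $g(x_1,x_2,x_3,s)$ on $\Sph^{4n+3}$. Here the unit round metric is multiplied by $x_1,x_2,x_3$ in the three standard vertical directions of $\Sph^{4n+3}\to\mathbb HP^n$, and by $s$ horizontally. For $n=0$ these are the left-invariant metrics on $\Sph^3$, and $s$ is a dummy variable.
\item[(III)] The standard metrics multiplied by $x$ vertically and by $s$ horizontally, for the fibrations $\Sph^{2k+1}\to\C P^k$, $\Sph^{15}\to\Sph^8$ and $\C P^{2n+1}\to\mathbb HP^n$, where $k,n\ge1$.
\end{enumerate}

\section{Planes of least curvature}

Consider $g(x_1,x_2,x_3,1)$ with $n\ge1$. For $(i,j,k)$ a cyclic permutation of $(1,2,3)$ put
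\[
v_i=\frac{2(x_j+x_k)-3x_i+(x_j-x_k)^2/x_i}{x_jx_k},\quad h_i=4-3x_i,\quad
\Lambda_i=\frac{3(x_j+x_k-x_i-x_jx_k)}{\sqrt{x_jx_k}}.
\]
Let $e_1,e_2,e_3$ be the unit vectors in the three vertical directions. Let $U_0,\dots,U_3$ be the standard basis of the first quaternionic line of the horizontal space $\mathbb H^n$. Let $U_4$ be a unit vector in the second line, omitted if $n=1$. Modulo the isotropy action, every plane is spanned by
\[
X=\sum a_ie_i+\xi,\qquad Y=\sum b_ie_i+\xi',\qquad \xi\in\R U_0,\quad \xi'\in\operatorname{span}(U_0,\dots,U_4).
\]
Put $A_i=a_jb_k-a_kb_j$ and $E_i=a_i\xi'-b_i\xi$, and write $\xi\wedge\xi'=\sum_{l=1}^4B_l\,U_0\wedge U_l$. In this orthonormal frame the curvature formula of \cite[\S3]{VZ}, which is valid for all $x_i>0$, reads $\sec=R(X,Y,X,Y)/|X\wedge Y|^2$ with
\begin{equation}\label{curv}
\begin{aligned}
R(X,Y,X,Y)&=\sum_{i=1}^3\big(v_iA_i^2-2\Lambda_iA_iB_i+h_iB_i^2+x_i|E_i|^2\big)+B_4^2,\\
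|X\wedge Y|^2&=\sum_{i=1}^3\big(A_i^2+B_i^2+|E_i|^2\big)+B_4^2 .
\end{aligned}
\end{equation}

Order the parameters as $(x_1,x_2,x_3)=(x,y,z)$ with $x\ge y\ge z$. Write $v,h,\Lambda$ for $v_1,h_1,\Lambda_1$, and set
\[
P=y+z,\qquad w=yz,\qquad \omega=\sqrt w,\qquad N=P-x,\qquad \nu=N/\omega.
\]
Then
\begin{equation}\label{basic}
v=\frac{\nu^2-4}{x}+\frac{4\nu}{\omega},\qquad \Lambda=3(\nu-\omega),\qquad w-xN=(x-y)(x-z)\ge0 .
\end{equation}
The numbers $v$ and $h$ are the curvatures of $e_2\wedge e_3$ and $U_0\wedge U_1$. For $\tau,\eta>0$, the plane spanned by $\sqrt{\tau\eta}\,e_2+U_0$ and $\sqrt{\tau/\eta}\,e_3+U_1$ has curvature
\begin{equation}\label{plane}
f_{\tau,\eta}=\frac{\tau v+h/\tau+\eta y+z/\eta-2\Lambda}{\Gamma},\qquad \Gamma=\tau+\frac1\tau+\eta+\frac1\eta .
\end{equation}

\begin{proposition}\label{min}
Suppose that $K=\min\sec=-\mu\le0$. Then $K=v$, or $K=h$, or we are in the following \emph{mixed case}: $v+\mu>0$, $h+\mu>0$, and
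\[
\Lambda=S+L,\qquad\text{where}\quad S=\sqrt{(v+\mu)(h+\mu)},\quad L=\sqrt{(y+\mu)(z+\mu)}.
\]
In the mixed case $K=f_{\tau,\eta}$ for $\tau=\sqrt{(h+\mu)/(v+\mu)}$ and $\eta=\sqrt{(z+\mu)/(y+\mu)}$.
\end{proposition}

\begin{proof}
Assume $K\ne v,h$, so that $v+\mu>0$ and $h+\mu>0$.

\emph{Step 1: decoupling.} Put $L_i=\sqrt{(x_j+\mu)(x_k+\mu)}$. The Gram matrix of the three vectors $\sqrt{x_i+\mu}\,E_i$ has rank at most two. Hence its trace is at least twice the square root of the sum of its principal $2\times2$ minors. Since $E_j\wedge E_k=A_i\,\xi\wedge\xi'$, this and Cauchy--Schwarz give
\[
\sum(x_i+\mu)|E_i|^2\ge2|\xi\wedge\xi'|\Big(\sum L_i^2A_i^2\Big)^{1/2}\ge2\sum L_i|A_iB_i|.
\]
By \eqref{curv}, $R(X,Y,X,Y)+\mu|X\wedge Y|^2\ge\sum Q_i(A_i,B_i)$, where
\[
Q_i(A,B)=(v_i+\mu)A^2-2\Lambda_iAB+(h_i+\mu)B^2+2L_i|AB|.
\]
This inequality remains valid with $\mu$ replaced by any number greater than $-\min(1,z)$. If all three $Q_i$ were positive on $\R^2\setminus\{0\}$, they would stay so after a slight decrease of $\mu$, contradicting $K=-\mu$. So some $Q_i$ is not positive. Note that $Q_i$ is positive exactly when $v_i+\mu>0$, $h_i+\mu>0$ and $|\Lambda_i|<L_i+\sqrt{(v_i+\mu)(h_i+\mu)}$.

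\emph{Step 2: $Q_2$ and $Q_3$ are positive.} Fix $i\in\{2,3\}$. Put $p=x_i$, and call the other two parameters $x$ and $r$, so that $p,r\le x$. With $x,r,\mu$ fixed, the part of $Q_i(\sqrt{xr}A,B)$ that depends on $p$ is
\[
-3p(A-B)^2+(x-r)^2A^2/p .
\]
This is nonincreasing in $p$, so it suffices to treat $p=x$. The coefficients of $A^2$ and $B^2$ are then $r^2/x+\mu xr>0$ and $h+\mu>0$, and we need
\[
3r|x-1|<\sqrt{xr(x+\mu)(r+\mu)}+\sqrt{(r^2/x+\mu xr)(4-3x+\mu)}.
\]
The first root is at least $r(x+\mu)$. If $x\ge1$ we are done, because $x+\mu>4(x-1)$. If $x<1$, the right side is at least $r\big(x+\sqrt{4/x-3}\big)$. The required inequality $3-4x<\sqrt{4/x-3}$ then follows from
\[
4-3x-x(3-4x)^2=2+2(1-2x)^3>0.
\]

\emph{Step 3: $-\Lambda\le L$.} Since $L\ge\omega+\mu$, it suffices to show that $J:=2w-3N\le\omega\mu$. Put $\zeta=z+2y^2-3y$. From $\mu\ge3x-4$ and from $w\mu\ge-wv\ge3x-2P-(y-z)^2/y$ we get
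\begin{equation}\label{J}
J\le\mu-(3P-2w-4),\qquad J\le w\mu+z\zeta/y .
\end{equation}
If $\omega\ge1$, then $P\ge2\omega$ and $\mu\ge2\omega-4$ give $J\le\mu+2(\omega-1)(\omega-2)\le\omega\mu$. If $\omega<1$ and $\zeta\le0$, then $J\le w\mu\le\omega\mu$.

Finally let $\omega<1$ and $\zeta>0$. Since $\zeta\le2y(y-1)$, we have $y>1$. Since $z<1/y$, we have $\zeta<(y-1)^2(2y+1)/y$. Therefore
\[
3P-2w-4=(3-2y)\zeta+4(y-1)^3\ge\Big(3-2y+\frac{4y(y-1)}{2y+1}\Big)\zeta=\frac{3\zeta}{2y+1}\ge\frac\zeta y .
\]
Add $\omega$ times the first inequality of \eqref{J} to the second. As $z\le\omega$, this yields $(1+\omega)J\le\omega(1+\omega)\mu$.

\emph{Conclusion.} By Steps 1 and 2, $|\Lambda|\ge S+L$. By Step 3 and $S>0$, it follows that $\Lambda\ge S+L$. For the stated $\tau,\eta$ we have $0\le\Gamma(f_{\tau,\eta}+\mu)=2(S+L-\Lambda)$, so equality holds.
\end{proof}

\section{The differential inequality}

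\begin{proposition}\label{barrier}
In the setting of Theorem~\ref{A}, suppose $K(t_*)\le0$. Then there is a smooth function $f\ge K$ with $f(t_*)=K(t_*)$ and $f'(t_*)>4K(t_*)^2$.
\end{proposition}

The statement is invariant under parabolic rescaling, so we assume $s(t_*)=1$. In each case $f(t)$ will be a sectional curvature of $g(t)$. Sections 3.1--3.4 treat family (II), and Section 3.5 treats family (III).

\subsection{Evolution equations}
The Ricci eigenvalues are (see \cite{Zi,Sb})
\[
\frac{4nx_i}{s^2}+2\,\frac{x_i^2-(x_j-x_k)^2}{xyz}\qquad\text{and}\qquad\frac{4n+8}{s}-2\,\frac{x+y+z}{s^2}.
\]
Hence $D:=\frac14\frac d{dt}=2nW+Z$, where the vector fields $W,Z$ on parameter space are given by
\[
Wx_i=-\frac{x_i^2}{s^2},\quad Ws=-1,\qquad Zx_i=-\frac{x_i^2-(x_j-x_k)^2}{x_jx_k},\quad Zs=\frac{x+P}{s}-4 .
\]
We must show $Df>K^2$. Put $\sigma=4-x-P$ and
\[
\beta:=-Zx=\frac{(x-y+z)(x+y-z)}{yz}=4-\frac{N(P+x)}{w}.
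\]
The ordering gives $\beta\ge1$. At $s=1$ one finds
\begin{gather*}
W\omega=-\frac{P\omega}2,\qquad W\nu=2\omega-\Big(x+\frac P2\Big)\nu,\qquad Z\omega=-\nu,\qquad Z\nu=\frac{2\nu^2-Pv}{\omega},\\
Zx=x\Big(v-\frac{2\nu}\omega\Big),\qquad Zy=-\frac{N(x+y-z)}{xz},\qquad Zz=-\frac{N(x+z-y)}{xy}.
\end{gather*}

For general $s$, scaling shows that $v$ is still given by \eqref{basic}, while
\[
h=4/s-3x/s^2,\qquad \Lambda=3\nu/s-3\omega/s^2 .
\]
The terms $y,z$ in \eqref{plane} become $m_y=y/s^2$ and $m_z=z/s^2$. Differentiating at $s=1$, and using $P=x+\nu\omega$, we obtain
\begin{equation}\label{evol}
\begin{aligned}
Wv&=3\nu^2-Pv, & Zv&=v^2+\frac{4\big(P\nu^2-(y^2+z^2)v\big)}{xw},\\
Wh&=1+3(1-x)^2, & Zh&=\sigma(4-6x)+3\beta,\\
W\Lambda&=3\nu(1-x)-\tfrac12P\Lambda,\quad & Z\Lambda&=\frac{3(2\nu^2-Pv)}\omega+3\nu+3\sigma(\nu-2\omega),\\
Wm_y&=y(2-y), & Zm_y&=Zy+2\sigma y,
\end{aligned}
\end{equation}
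and likewise for $m_z$.

\subsection{The case $K=v$}
Take $f=v$. Here $v\le0$, and by \eqref{basic} $v$ and $\nu$ cannot both vanish. So \eqref{evol} gives $Wv\ge0$ and $Zv>v^2$, whence $Dv>v^2$.

This argument does not use the ordering of $x,y,z$. It therefore also covers $n=0$, where the curvature operator is diagonal and $K=\min v_i$. From now on $n\ge1$.

\subsection{The case $K=h$}
Take $f=h$. Here $x\ge4/3$, and
\[
Dh-h^2\ge2Wh+Zh-h^2=3x^2-16x+8+(6x-4)P+3\beta .
\]
If $N\ge0$, then $w\ge xN$ gives $\beta\ge3-P/x$. Since $P\ge x$ and $6x-4-3/x>0$, the right side is at least $9x^2-20x+14>0$.

If $N<0$, put $p=P/x<1$. Then $4w\le P^2$ gives $\beta\ge4/p^2$, so the right side is at least $-\frac{40}3+4p+12/p^2\ge-\frac{40}3+16>0$.

\subsection{The mixed case}
Take $f=f_{\tau,\eta}$, with $\tau,\eta$ from Proposition~\ref{min} held constant in time. We show that $Wf>0$ and $Zf>\mu^2$. The first follows from \eqref{evol}:
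\[
\Gamma\,Wf=\frac{3(\tau\nu-1+x)^2+1}{\tau}+P(\Lambda-\tau v)+\eta y(2-y)+\frac{z(2-z)}\eta>0 .
\]
Here we used $\tau v\le S<\Lambda$, and $y,z<1$, which is part of \eqref{e1} below.

Since $3(\nu-\omega)=S+L\ge S+\omega+\mu$, we have $\nu>0$. Put $q=\omega/\nu=w/N$. Then $x\le q$ by \eqref{basic}, and $N\le z$ by the ordering. Consequently
\begin{equation}\label{e1}
S+\mu\le\nu(3-4q),\qquad x\le q<\tfrac34,\qquad 1<\sigma<4,\qquad \nu\le\sqrt{z/y}\le\eta\le1 .
\end{equation}
Moreover $P/x\ge1+N/q=1+\nu^2\ge2\nu$.

We need three elementary inequalities for $0<q<3/4$:
\[
q(3-4q)\le\frac9{16},\qquad \frac{4-3q}{3-4q}\ge\frac{9q}2,\qquad \frac{q(3-4q)^2}{4-3q}\le\frac13 .
\]
The first is clear. The second is $36q^2-33q+8\ge0$, and this quadratic has negative discriminant. With $p=1-2q\in(-\frac12,1)$, the third is $6p^3-3p+1\ge0$. This is clear for $p\le0$, and for $p>0$ it follows from AM--GM applied to $6p^3,\frac12,\frac12$.

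Put $\Theta=\tau\nu/q^2$. From $\tau=(h+\mu)/S$ and \eqref{e1} we get $\tau\nu\ge(4-3q)/(3-4q)\ge\max(1,9q/2)$. In particular $\tau\ge1/\eta\ge1$, so $\Gamma\le4\tau$. Also $\mu\le9\nu/(16q)$. Thus
\begin{equation}\label{e2}
\Theta\ge\frac9{2q},\qquad \frac\tau\omega=\frac{\tau\nu}{q\nu^2}\ge\frac92,\qquad \Gamma\mu^2\le\frac{81}{64}\,\frac{\tau\nu^2}{q^2}\le\frac43\Theta .
\end{equation}
Since $v\le v+\mu=S^2/(h+\mu)$, we also have
\begin{equation}\label{e3}
yv\le\nu^2\,\frac{q(3-4q)^2}{4-3q}\le\frac{\nu^2}3\le\frac13 .
\end{equation}

By \eqref{evol},
\[
\tau Zv-2Z\Lambda=\tau v^2+\frac{4\tau P\nu^2}{xw}-cv-\frac\nu q\big[12+6q+6\sigma q(1-2q)\big],
\quad c=\frac{4\tau(y^2+z^2)}{xw}-\frac{6P}\omega .
\]
As $P>x$, we have $Px/2\le y^2+z^2\le Py$. With $\tau/\omega\ge9/2$ this gives $0\le c\le4\tau Py/(xw)$. So \eqref{e3} implies, whatever the sign of $v$,
\[
\frac{4\tau P\nu^2}{xw}-cv\ge\frac83\,\frac{\tau P\nu^2}{xw}=\frac83\,\frac Px\,\frac\tau{q^2}\ge\frac{16}3\Theta .
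\]
The square bracket is less than $18-3q$, because
\[
9q+6\sigma q(1-2q)\le\max(15q-12q^2,\ 33q-48q^2)<6 .
\]
Hence $\tau Zv-2Z\Lambda>\frac{16}3\Theta-18/q+3$. The remaining terms satisfy
\[
Zh>-2+3>0,\qquad \eta Zm_y\ge-\frac{2\eta N}z\ge-2,\qquad \frac{Zm_z}\eta\ge-\frac{N}{y\eta}\ge-1 .
\]
Adding these estimates and using \eqref{e2}, we conclude that
\[
\Gamma\,Zf>\frac{16}3\Theta-\frac{18}q\ge\frac43\Theta\ge\Gamma\mu^2 .
\]

\subsection{Family (III)}
Put $u=x/s$. If $u<4/3$ then $K>0$. For spheres this is \cite[Theorem A]{VZ}. For $\C P^{2n+1}$ it follows by O'Neill's formula, since the metric is a quotient of $g(x,x,x,s)$.

If $u\ge4/3$, we claim that $K=h:=(4-3u)/s$. This value is attained on horizontal planes; see \cite[\S2]{VZ} and \cite[Proposition 5.2]{DGZ}. For the lower bound write $u=\cosh^2r$. The sphere with $s=\sinh^2r$ is the distance sphere of radius $r$ in a complex, quaternionic or Cayley hyperbolic space with $-4\le\sec\le-1$. Its principal curvatures are $\coth r$ and $2\coth2r\ge\coth r$. The Gauss equation gives $\sec\ge\coth^2r-4=(4-3u)/s$. This bound passes to other $s$ by scaling, and to $\C P^{2n+1}$ by O'Neill's formula.

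Take $f=h$. The Ricci eigenvalues are $r_V/s$ and $r_H/s$, with $r_V,r_H$ as below \cite[\S4]{DGZ}. At $s=1$ we have $h'=6ur_V-(12u-8)r_H$.

For a sphere with fibre dimension $p\ge1$ and base dimension $b\ge2$, we have $r_V=(p-1)/u+bu$ and $r_H=b-1+3p-2pu$. So
\[
h'=b(6u^2-12u+8)+p(24u^2-52u+30)+12u-14 .
\]
Both quadratics are positive, hence $h'\ge36u^2-64u+32=4h^2+32(u-1)>4h^2$.

For $\C P^{2n+1}$ we have $r_V=4/u+4nu$ and $r_H=4n+8-4u$. So
\[
h'=4n(6u^2-12u+8)+48u^2-128u+88\ge4h^2+(36u^2-80u+56)>4h^2 .
\]
This proves Proposition~\ref{barrier}. \qed

\section{Proof of Theorem \ref{A}}

\emph{Part (1)} is immediate from Proposition~\ref{barrier}.

\smallskip
\emph{Part (2).} Let $b(t)=-\mu/(1+4\mu t)$, so that $b\le0$ and $b'=4b^2$. Suppose $K(t_1)\le b(t_1)$ for some $t_1>0$. Since $K(0)\ge b(0)$, the continuous function $K-b$ attains its minimum over $[0,t_1]$ at some $t_2>0$ with $K(t_2)\le b(t_2)$. Then $K'_-(t_2)\le4b(t_2)^2\le4K(t_2)^2$, contradicting (1).

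\smallskip
\emph{Part (3).} We may apply (2) from any starting time. So it suffices to show that $K>0$ at some time.

In family (III), suppose instead that $u\ge4/3$ throughout. The difference $r_V-r_H$ equals
\[
(u-1)\Big(b+2p-\frac{p-1}u\Big)\qquad\text{or}\qquad(u-1)\Big(4n+4-\frac4u\Big),
\]
in the notation of Section 3.5, and is therefore positive. So $u$ decreases and stays in a compact interval. There $(\log u)'\le-c/s$ and $|(\log s)'|\le C/s$ for some $c,C>0$. Hence $\int_0^Tdt/s<\infty$ and $\log s$ is bounded. The solution then stays in a compact set, so $T=\infty$ and $\int_0^T dt/s=\infty$, a contradiction.

In family (II) the asymptotics we need are known \cite{IJ,Sb}; we include a short proof. The ordering $x\ge y\ge z$ is preserved, by uniqueness for the ODE. Since $Dx\le-1$, the time $T$ is finite. With $u=x/s$,
\begin{align*}
D\log\frac xz&=-\frac{2n(x-z)}{s^2}-\frac{2(x-z)(x+z-y)}{xyz}\le-\frac2x\Big(1-\frac zx\Big),\\
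x\,D\log u&=(2n+4)u-\Big(2n+1+\frac Px\Big)u^2-\beta .
\end{align*}
Thus $x/z$ and $u$ are bounded, and so are the time derivatives of $x,y,z,s$. Maximality of $T$ forces $x\to0$. Hence $x\le C(T-t)$ and $\int_0^Tdt/x=\infty$.

The first line now gives $z/x\to1$. The second becomes
\[
x\,D\log u=-(u-1)\big((2n+3)u-1\big)+o(1),
\]
so $\limsup u\le1$. Therefore $h>0$ near $T$, and the scale-invariant quantities $yv_i$ tend to $1$. This settles $n=0$. For $n\ge1$ it excludes all three cases of Proposition~\ref{min}, the mixed case by \eqref{e3}. So $K>0$ near $T$.

\smallskip
\emph{Part (4).} Start at $g(\epsilon,\epsilon^2,\epsilon^2,1)$ with $\epsilon$ small. For small times $v<0<h$ and $\Lambda<0$, so $K=v$ by Proposition~\ref{min}. At $t=0$ we have $v\sim-3\epsilon^{-3}$ and $\nu\sim-\epsilon^{-1}$, and \eqref{evol} gives $Dv-v^2=O(\epsilon^{-5})$. Hence $K'(0)/K(0)^2\to4$ as $\epsilon\to0$, and the constant is optimal.

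For $x=y=z\le4s/5$ one has $K=x/s^2$ \cite[\S2]{VZ}. At $s=1$, \eqref{evol} gives $DK=2nx(2-x)-1+2x(4-3x)$, which is negative for small $x$. By scaling, no condition $\sec\ge\kappa$ with $\kappa>0$ is preserved. Those with $\kappa\le0$ are preserved by (2). \qed

\section{Proof of Theorem \ref{B}}

We insert into $M$ a small piece of a nonnegatively curved metric that loses $\sec\ge0$ at once. Noncompact metrics with this behaviour were first found by Ni \cite{Ni}; we use an explicit Cheeger deformation of flat space. The final perturbation argument follows \cite{BK}.

\subsection{The model}
Write $\R^m=\C^k\times\R^{m-2k}$ with $k=\lfloor m/2\rfloor\ge2$. From now on $(z,y)$ denotes a point of this space. Let $\R$ act on flat $\R^m\times\R$ by $\theta\cdot(z,y,u)=(e^{i\theta}z,y,u+\theta)$. The quotient is $\R^m$ with the metric
\[
g_*=g_{\rm Euc}-\frac{\alpha\otimes\alpha}{1+|z|^2},\qquad\alpha=\langle iz,dz\rangle .
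\]
It is $\mathsf U(k)$-invariant, and it has $\sec\ge0$ by O'Neill's formula.

Let $\Sigma$ be the real span of the first two coordinate vectors of $\C^k$. It is flat, since $\alpha$ vanishes on it. It is also the common fixed set of two isometries: complex conjugation, and the sign change of $(z_3,\dots,z_k,y)$. So it is totally geodesic for $g_*-2t\Ric(g_*)$ when $t$ is small.

In polar coordinates $(r,\vartheta)$ on $\Sigma$, consider a smooth tensor $H=A\,dr^2+B\,r^2d\vartheta^2$ with $A=A_0+A_2r^2+\cdots$ and $B=A_0+B_2r^2+\cdots$. The metric $a(r)^2dr^2+b(r)^2d\vartheta^2$ has Gauss curvature $-(b_r/a)_r/(ab)$. So for a constant $c>0$, the Gauss curvature of $c\,g_{\rm Euc}-2tH$ has $t$-derivative $c^{-2}\big((rB)_r-A\big)_r/r$ at $t=0$. At the origin this equals
\begin{equation}\label{var}
2c^{-2}(3B_2-A_2).
\end{equation}

On $\C^k$ we have $g_*=dr^2+r^2g_{FS}+\ell^2(\alpha/r^2)^2$, where $r=|z|$ and $\ell=r/\sqrt{1+r^2}$. Here $g_{FS}$ is the metric on $\C P^{k-1}$ with Einstein constant $2k$. The standard formulas for such metrics show that $H=\Ric|_\Sigma$ has
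\[
A=-\frac{\ell''}\ell=\frac3{(1+r^2)^2},\qquad
B=\frac{2k}{r^2}-\frac{2\ell^2}{r^4}-\frac{\ell'}{r\ell}-\frac{2k-3}{r^2}=\frac3{1+r^2}.
\]
Thus $A_2=-6$ and $B_2=-3$. The first variation of curvature under the flow is local, so \eqref{var} proves the following.

\begin{lemma}\label{model}
If a metric on a closed manifold equals $c\,g_*$ near the origin of a chart, then the curvature of the plane $T_0\Sigma$ under its Ricci flow is $-6c^{-2}t+O(t^2)$.
\end{lemma}

\subsection{Inserting the model}

\begin{lemma}\label{glue}
Let $(M,g)$ and $U$ be as in Theorem~\ref{B}, and fix normal coordinates at a point $p\in U$. In any $C^1$-neighbourhood of $g$ there is a smooth family of metrics $g_\epsilon$, $\epsilon\in[0,1]$, such that:
\begin{enumerate}
\item $g_\epsilon=g$ outside $U$;
\item $g_\epsilon$ has $\sec>0$ for $\epsilon>0$;
\item $g_0=c\,g_*$ near $p$, for a constant $c>0$.
\end{enumerate}
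Every isometry of $g$ that fixes $p$ and preserves $g_*$ in these coordinates is an isometry of each $g_\epsilon$.
\end{lemma}

\begin{proof}
We interpolate with a logarithmic cutoff, a standard device (compare \cite{BH}). We then repair the curvature by a conformal change whose exponent is convex near $p$.

Let $r$ be the radial coordinate and $\kappa=\min\sec_g$. Fix a smooth nondecreasing function $\chi_0$, equal to $0$ on $(-\infty,0]$ and to $1$ on $[1,\infty)$. Let $\rho>0$ be small. Below, $o(1)$ refers to $\rho\to0$, and is uniform on $\{r\le2\rho\}$ and in $\epsilon$. Put
\[
\chi=\chi_0\Big(2-\frac{\log r}{\log\rho}\Big),\qquad \hat g=(1-\chi)g_*+\chi g .
\]
Then $\hat g=g_*$ for $r\le\rho^2$, and $\hat g=g$ for $r\ge\rho$.

Both $g$ and $g_*$ are $g_{\rm Euc}+O(r^2)$, with first derivatives $O(r)$. Also $r|\partial\chi|+r^2|\partial^2\chi|=O(1/|\log\rho|)$. Hence, uniformly in $\rho$,
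\[
\hat g=g_{\rm Euc}+O(r^2),\qquad\partial\hat g=O(r),\qquad\partial^2\hat g=(1-\chi)\,\partial^2g_*(0)+\chi\,\partial^2g(0)+o(1).
\]
So the curvature tensor of $\hat g$ is $(1-\chi)R_{g_*}(0)+\chi R_g(0)+o(1)$. In particular $\sec_{\hat g}\ge-o(1)$.

For a constant $\delta\in(0,1)$ define
\[
b_\epsilon(r)=\Big[\epsilon+(1-\epsilon)\chi_0\Big(\frac{2r}{\rho^2}-1\Big)\Big]\chi_0\Big(2-\frac r\rho\Big),\qquad
\varphi_\epsilon=-\delta\int_r^\infty u\,b_\epsilon(u)\,du,
\]
and set $g_\epsilon=e^{-2\varphi_\epsilon}\hat g$. The function $b_\epsilon$ equals $\epsilon$ on $[0,\rho^2/2]$, is nondecreasing on $[0,\rho]$, equals $1$ on $[\rho^2,\rho]$, and vanishes for $r\ge2\rho$. So $g_\epsilon$ is a smooth family satisfying (1), (3) and the symmetry statement. Moreover $\|g_\epsilon-g\|_{C^1}=O(\rho)$.

It remains to prove (2). Let $\Pi$ be a plane with $\hat g$-orthonormal basis $X,Y$. The conformal change formula gives
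\[
e^{-2\varphi_\epsilon}\sec_{g_\epsilon}(\Pi)\ge\sec_{\hat g}(\Pi)+\Phi,\qquad
\Phi=\Hess_{\hat g}\varphi_\epsilon(X,X)+\Hess_{\hat g}\varphi_\epsilon(Y,Y)-|d\varphi_\epsilon|_{\hat g}^2 .
\]
We have $d\varphi_\epsilon=\delta b_\epsilon\,r\,dr$, and the Christoffel symbols of $\hat g$ are $O(r)$. Therefore
\[
\Hess_{\hat g}\varphi_\epsilon=\delta b_\epsilon\big(\hat g+o(1)\big)+\delta\,rb_\epsilon'\,dr^2,\qquad|d\varphi_\epsilon|_{\hat g}^2=\delta b_\epsilon\,o(1).
\]
For small $\rho$ it follows that $\Phi\ge\delta b_\epsilon$ on $\{r\le\rho\}$. On $\{\rho\le r\le2\rho\}$ we get $\Phi\ge-C\delta$, where $C$ depends only on $\chi_0$. Thus
\[
e^{-2\varphi_\epsilon}\sec_{g_\epsilon}\ge
\begin{cases}
\delta\epsilon,& r\le\rho^2,\\
\delta-o(1),&\rho^2\le r\le\rho,\\
\kappa-C\delta,&\rho\le r\le2\rho.
\end{cases}
\]
Choose first $\delta<\kappa/C$, and then $\rho$ small.
\end{proof}

\subsection{Conclusion}
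Take $g_\epsilon$ from Lemma~\ref{glue}. By Lemma~\ref{model}, the flow $g_0(t)$ has a negatively curved plane at some time $t_2\in(0,t_1)$.

The Ricci flow on a closed manifold depends continuously on its initial metric \cite{BGI}. Since $g_\epsilon\to g_0$ smoothly, the flows $g_\epsilon(t)$ therefore exist on $[0,t_2]$ for small $\epsilon$, and $g_\epsilon(t_2)\to g_0(t_2)$ in $C^2$. So for small $\epsilon>0$ the metric $g_\epsilon$ has $\sec>0$, while $g_\epsilon(t_2)$ has a negatively curved plane. This proves the first assertion.

On the round $\Sph^{2k}$ and on $\C P^k$, the group $\mathsf U(k)$ acts with cohomogeneity one and has a fixed point $p$ with the standard isotropy representation. Applying Lemma~\ref{glue} at $p$ gives invariant examples.

It remains to treat $\Sph^{2k+1}\subset\C^k\times\C$, $k\ge2$, with the cohomogeneity one action of $\mathsf U(k)\times\mathsf U(1)$. Away from $\Sph^{2k-1}\times\{0\}$ the round metric is $g+F^2d\theta^2$. Here $g$ is the round metric on an open hemisphere of $\Sph^{2k}$, and $F=\cos r$, with $r$ the distance to the pole. Apply Lemma~\ref{glue} in a small ball about the pole, and set
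\[
G_\epsilon=g_\epsilon+F^2d\theta^2 .
\]
These are smooth invariant metrics on $\Sph^{2k+1}$.

Since $\Hess_gF=-Fg$ and $g_\epsilon$ is $C^1$-close to $g$, the form $\Hess_{g_\epsilon}F$ is negative definite on that ball. Put $e=\partial_\theta/F$. The unnormalised curvature of $(X+ae)\wedge(Y+be)$ is
\[
R_{g_\epsilon}(X,Y,X,Y)-F^{-1}\Hess_{g_\epsilon}F(aY-bX,aY-bX).
\]
Hence $G_\epsilon$ has $\sec>0$ for $\epsilon>0$.

For $G_0$ we repeat the computation of Lemma~\ref{model} on $\Sigma\times\{\theta=0\}$, using the additional isometry $\theta\mapsto-\theta$. The restriction of the Ricci tensor gains the term
\[
-F^{-1}\Hess F|_\Sigma=dr^2+\frac{\tan r}r\,r^2d\vartheta^2 .
\]
So now $A_2=-6$ and $B_2=-3+\frac13$, and \eqref{var} equals $-4c^{-2}<0$. Continuous dependence finishes the proof as before. \qed

\end{document}
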